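\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Prop}{\operatorname{Prop}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Th}{\operatorname{Th}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cK}{\mathcal K}
\newcommand{\cG}{\mathcal G}
\newcommand{\GO}{\mathrm{G/O}}

\begin{document}

\title[The space of proper Fredholm maps]{Gysin maps and the homotopy type of the space of proper Fredholm maps between Hilbert manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

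\begin{abstract}
In this paper we classify proper Fredholm maps between arbitrary Hilbert manifolds up to proper Fredholm homotopy, and we determine the weak homotopy type of the space of such maps. A proper Fredholm map has an underlying continuous map, an index bundle and a fibrewise stable Gysin map. We show that these data form a complete invariant and that all of them are realized. The proof uses no transversality and holds equivariantly for every compact Lie group. As an application, the proper Fredholm self-maps of Hilbert space of degree $\pm1$ form a model for the space $\GO$ of surgery theory. The product of a homotopy equivalence of closed manifolds with the identity of Hilbert space is properly Fredholm homotopic to a diffeomorphism if and only if its normal invariant vanishes.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Elworthy and Tromba \cite{ET} classified the proper Fredholm maps from a Hilbert manifold to the Hilbert space $H$ in the manner of Pontryagin, by the framed cobordism class of a regular fibre. Abbondandolo and Rot \cite{AR1,AR2} gave a new form of this classification and made it explicit in index at most $0$, and in index $1$ for a simply connected source. Rot and Toussaint \cite{RT} then showed that the classes of maps $H\to H$ of index $n$ are the elements of the $n$-th stable stem up to sign. In all these results the target is contractible, and this is why one fibre is enough.

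For a general target there are invariants, but there has been no classification. Morava \cite{Mo} constructed Gysin maps in bordism, and Baker and \"Ozel \cite{BO} studied cobordism groups of proper Fredholm maps. Kreck and Tene \cite{KT} described singular cohomology by Hilbert stratifolds, and obtained from this a Gysin map and a degree for proper oriented Fredholm maps $F:M\to N$. Maegawa \cite{Ma} constructed push forward maps for sheaves of spectra. How much do Gysin maps know about $F$, and which Gysin maps occur?

Our answer is that, once the Gysin map is formed stably and fibrewise over $N$, it knows everything, and every candidate occurs. To state this, let $\Phi$ be the space of Fredholm operators. A map $\xi:M\to\Phi$ is a virtual vector bundle on $M$. Given also a map $f:M\to N$, let $M_f^{-\xi}$ be the parametrized spectrum over $N$ whose fibre at $y$ is the Thom spectrum of $-\xi$ on the homotopy fibre of $f$ at $y$. We write $\Gamma(N;M_f^{-\xi})$ for its spectrum of sections. A proper Fredholm map $F$ determines a section of $M_F^{-dF}$, which we call its {\bf transfer}.

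We allow a compact Lie group $G$ to act. Then all maps are equivariant and all spectra are genuine $G$-spectra. Hilbert $G$-manifolds and the space $\Prop(M,N)$ of proper Fredholm maps are defined in Section \ref{s:prelim}. For trivial $G$ every Hilbert manifold is allowed. Our main results are the following.

\begin{thm}\label{main}
Let $M$ and $N$ be Hilbert $G$-manifolds. Assigning to $F$ the underlying map, the differential and the transfer gives a weak homotopy equivalence from $\Prop(M,N)$ to the space of triples consisting of maps $f:M\to N$ and $\xi:M\to\Phi$ and a section of $M_f^{-\xi}$. In particular, over every point $(f,\xi)$ there is a homotopy fibre sequence
$$
\big(\Omega^\infty\Gamma(N;M_f^{-\xi})\big)^G\longrightarrow \Prop(M,N)\longrightarrow B=\Map(M,N\times\Phi),
$$
and the set of proper Fredholm homotopy classes is
$$
\pi_0\Prop(M,N)\cong\coprod_{[f,\xi]\in\pi_0B}\pi_0^G\,\Gamma(N;M_f^{-\xi})\big/\pi_1\big(B,(f,\xi)\big).
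$$
\end{thm}

In the next theorem the group is trivial, $\mathbb S$ is the sphere spectrum, and $\GO$ is the classifying space for stable vector bundles with a fibre homotopy trivialization.

\begin{thm}\label{surgery}
\begin{enumerate}
\item The space of proper Fredholm maps $H\to H$ of index $n$ is weakly equivalent to the Borel construction $(\Omega^{\infty+n}\mathbb S)_{hO}$. The component of index $0$ and degree $\pm1$ is weakly equivalent to $\GO$.
\item Let $F:M\to N$ be an orientable proper Fredholm map of index $0$ and degree $\pm1$ between connected Hilbert manifolds, which is a homotopy equivalence. There is a class $\eta(F)\in[N,\GO]$ which vanishes if and only if $F$ is properly Fredholm homotopic to a diffeomorphism. Within each homotopy class of homotopy equivalences, every element of $[N,\GO]$ occurs.
\item If $h:X'\to X$ is a smooth homotopy equivalence of closed connected manifolds, then $\eta(h\times\id_H)$ is the normal invariant of $h$.
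\end{enumerate}
\end{thm}

This should be compared with the fact that every homotopy equivalence of Hilbert manifolds is homotopic to a diffeomorphism. Proper Fredholm homotopy retains a precise part of finite dimensional differential topology. For example, it detects exactly those homotopy spheres which bound no parallelizable manifold.

The passage from nonlinear Fredholm maps to stable homotopy by finite dimensional approximation goes back to \v Svarc \cite{Sv} and G\k eba \cite{Ge}, and was used equivariantly and in families by Bauer and Furuta \cite{BF}. There the differential is confined to a contractible set of operators. In our situation the differential is arbitrary, and the dimension needed for the approximation is in general unbounded over $N$. Moreover, a section of $M_f^{-\xi}$ has to be realized by a map whose source is $M$ itself, and not merely a manifold cobordant to it. We realize it first on $M\times H$, by an explicit formula. The main step is then to remove the extra factor (Proposition \ref{split}).

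After the proof we relate the transfer to the Pontryagin--Thom collapse, and we apply Theorem \ref{main} to equivariant maps, to the degree and to normal invariants.

\section{Hilbert $G$-Manifolds and Proper Maps}\label{s:prelim}

\subsection{Definitions and standard facts}

~

Let $H$ be a separable real Hilbert representation of $G$ containing every irreducible representation infinitely often. The letters $D,E,K,H'$ denote representations isomorphic to $H$. The action is only required to be continuous. {\bf All maps and homotopies are equivariant and all subsets are invariant}, except for neighbourhoods of single points. By operators we mean bounded operators whose orbit map under conjugation is norm continuous, and spaces of operators carry the norm topology. The differential of a smooth equivariant map takes values in such operators.

A {\bf Hilbert $G$-manifold} is a manifold equivariantly diffeomorphic to $M_0\times H$ with $M_0\subset H$ open. For trivial $G$ these are all the Hilbert manifolds (Hausdorff, second countable and infinite dimensional), and every homotopy equivalence between them is homotopic to a diffeomorphism \cite{BK,EE}.

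In each representation we choose finite dimensional subrepresentations $0=V_0\subset V_1\subset\cdots$ with dense union. For $\lambda\in[0,\infty)$ let $P_\lambda$ be a smooth path of operators such that $P_n$ is the orthogonal projection to $V_n$, and $P_\lambda$ is a convex combination of $P_n$ and $P_{n+1}$ on $[n,n+1]$. With $P_\infty=1$, the map $(\lambda,x)\mapsto P_\lambda x$ is continuous on $[0,\infty]\times H$. Any neighbourhood of $X\times\{\infty\}$ in $X\times[0,\infty]$, with $X$ metrizable, contains the region above the graph of a continuous function $\lambda:X\to[1,\infty)$. This is what we use when we choose a {\bf large function} $\lambda$. On a manifold we take it smooth.

We need the following facts.

\begin{enumerate}
\item A continuous map from an open subset of $H$ to a Banach $G$-space can be approximated, within any positive continuous function, by a smooth map. The map may be kept fixed on a closed set near which it is smooth. This follows from the nonequivariant statement by averaging, which preserves smoothness because orbits are compact.

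\item Open subsets of Banach $G$-spaces are $G$-ANRs \cite{An}. A map of $G$-ANRs which is a weak equivalence on the fixed sets of all closed subgroups is a $G$-homotopy equivalence \cite{JS}.

\item $GL(H)$ and $O(H)$ are $G$-contractible \cite{Ku,Se,AS}. The equivariant statement is usually given for complex representations, so we recall why the argument applies. A map $U$ from a compact $G$-space to $GL(H)$ may be assumed to take values in a finite dimensional invariant space of operators. Choosing irreducible summands one at a time, one finds subspaces $H_1,H_2\cong H$ with $H_2$ orthogonal to $H_1$ and to all $U(x)H_1$. A rotation through $H_2$ makes $U$ the identity on $H_1$, and then the Eilenberg swindle contracts it. Now apply (2).

\item By (3) and the argument of Atiyah and J\"anich, the index identifies homotopy classes of maps $X\to\Phi$ with $KO_G(X)$ for compact $X$. Since $\Phi$ is an H-space, (2) shows that $A\mapsto A\oplus1$ is a $G$-homotopy equivalence of spaces of Fredholm operators.

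\item Let $J(x):H\oplus H\to H'$ be a smooth family of injective operators with closed range, and let $j:H\to H'$ be an isometry whose cokernel is isomorphic to $H$. Then there is a smooth homotopy $U_s(x)\in GL(H')$ with $U_0=1$ and $U_1(x)j=J(x)|_{H\oplus0}$. It can be taken in $O(H')$ if $J$ is isometric. Indeed, the complement of $J(H\oplus0)$ has the form $C\oplus H$ with $C$ a summand of a trivial bundle. It is therefore trivial by the Eilenberg swindle, and (3) applies.

\item There is a smooth path of equivariant isometric isomorphisms $L_\mu:H\to H\oplus H$, $\mu\in[0,\infty)$, with $L_\mu v=(v,0)$ for $v\in V_n$ and $\mu\ge n$. One chooses the $L_n$ and joins them using (3) for $V_n^\perp$.
\end{enumerate}

We describe spaces by their {\bf families} over compact polyhedra $Q$ with trivial action. Our families can be pulled back and glued along finite closed covers, so the families over simplices form a Kan complex. A map on an open subset of $Q\times H$ is called smooth if all its derivatives in the $H$ directions exist and are jointly continuous. The facts above hold with such parameters, and we often omit $Q$ from the notation.

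A family in $\Prop(M,N)$ is a smooth proper map $F:Q\times M\to N$ whose differential $dF$ in the $M$ directions is everywhere Fredholm. As $M$ and $N$ are open subsets of representations, $dF$ is a map to $\Phi$.

\subsection{Properness}

~

For an operator $A$, take the infimum of $\liminf|Aw_i|$ over all weakly null sequences of unit vectors, and let $c(A)$ be the minimum of this number and $1$. The function $c$ is continuous and is unchanged by compact perturbations. We call $A$ {\bf semi-Fredholm} if $c(A)>0$. This means that $A$ has closed range and finite dimensional kernel, or equivalently that $A$ is bounded below on $V_n^\perp$ for some $n$.

We want to treat smooth Fredholm maps and their continuous finite dimensional approximations together. The following condition, which is in the spirit of the condition $(S)_+$ in the theory of monotone operators, does this.

\begin{defn}
Let $T$ be metrizable, $Z\subset T\times D$ open and $\sigma:Z\to H'$ continuous. An operator $A$ is a {\bf symbol} of $\sigma$ at $z\in Z$ if there are $0\le\varepsilon<c(A)$ and a closed neighbourhood $T'\times D'\subset Z$ of $z$, with $D'$ a ball, such that
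\begin{equation}\label{symbol}
\limsup|\sigma(t_i,x_i)-\sigma(t,x)-A(x_i-x)|\le\varepsilon\limsup|x_i-x|
\end{equation}
whenever $t_i\to t$ in $T'$ and $x_i\to x$ weakly in $D'$.
\end{defn}

The condition is open in the pair $(z,A)$. If the partial derivative $\partial_x\sigma$ is continuous and is semi-Fredholm at $z$, then it is a symbol at $z$, by the mean value inequality. We call a map {\bf locally proper} if it is proper on a closed neighbourhood of each point.

\begin{lem}\label{locprop}
If $\sigma$ has a symbol at each point, then $(t,x)\mapsto(t,\sigma(t,x))$ is locally proper.
\end{lem}

\begin{proof}
Take a sequence in $T'\times D'$ with $t_i\to t$ and $\sigma(t_i,x_i)$ convergent. After passing to a subsequence, $x_i\to x$ weakly and $w_i=x_i-x$ satisfies $|w_i|\to d$. Let $e$ be the limit of $\sigma(t_i,x_i)-\sigma(t,x)$. Since $Aw_i$ is weakly null, $|e-Aw_i|^2=|e|^2+|Aw_i|^2+o(1)$. Hence \eqref{symbol} gives $c(A)d\le\varepsilon d$, and so $d=0$.
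\end{proof}

\begin{lem}\label{proper}
Let $p:W\to Y$ be a locally proper map of separable metrizable $G$-spaces.
\begin{enumerate}
\item[(a)] If $p$ is proper on a closed set $S$, then it is proper on a closed neighbourhood of $S$.
\item[(b)] If $p$ is proper over a closed set $Y_0\subset Y$, then it restricts to a proper map from an open neighbourhood of $p^{-1}(Y_0)$ to an open neighbourhood of $Y_0$.
\item[(c)] Suppose that $p=(g,\varphi)$ maps to the product of a space and a Hilbert space, and that $g$ is proper on $\varphi^{-1}(0)$. Then there is a continuous function $\lambda_0\ge1$ such that $(g,\lambda\varphi)$ is proper for every continuous $\lambda\ge\lambda_0$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose a partition of unity $\chi_1,\chi_2,\dots$ such that $p$ is proper on each support, and put $\mu=\sum i\chi_i$. The set $\{\mu\le k\}$ is covered by the first $k$ supports, so $(p,\mu):W\to Y\times\R$ is proper.

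(a) Since $p|_S$ is proper, $\mu|_S$ is bounded locally over $Y$. So there is a continuous function $\nu$ on $Y$ with $\mu<\nu p$ on $S$. Take the neighbourhood $C=\{\mu\le\nu p\}$.

(b) Apply (a) to $S=p^{-1}(Y_0)$. The image of the frontier of $C$ is closed and misses $Y_0$. Over its complement $C$ is open and proper.

(c) Apply (a) to $S=\varphi^{-1}(0)$, and choose $\lambda_0\ge\mu$ with $\lambda_0\ge|\varphi|^{-2}$ outside $C$. Suppose that $(g,\lambda\varphi)(x_i)$ converges. As $\lambda\ge1$, a subsequence of $p(x_i)$ converges. If infinitely many of these $x_i$ lie in $C$ we are done. Outside $C$ we have $\mu\le\lambda\le|\lambda\varphi|^2$. So in the other case $\mu(x_i)$ is bounded, and we are done as well.
\end{proof}

\begin{rem}
Paths in $\Prop(M,N)$ are only continuous in time, but they give the usual homotopy classes. Make the path $F(s,x)$ constant near its ends and put $F_\delta(s,x)=\int F(s+\delta r,x)\beta(r)\,dr$, where $\beta$ is a bump function of integral $1$. By Lemmas \ref{locprop} and \ref{proper}(a), $(\delta,s,x)\mapsto F_\delta(s,x)$ is proper on a closed neighbourhood of $\delta=0$. For a small positive smooth function $\delta(x)$, the map $F_{\delta(x)}(s,x)$ is thus a smooth proper Fredholm homotopy with the same ends.
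\end{rem}

\section{Cycles and the Transfer}

We now give a model for the space of triples in Theorem \ref{main}. The idea is to regard a section of a Thom spectrum as a family of equations with compact solution sets. Let $M$ and $N$ be open subsets of representations, let $\Phi$ be the space of Fredholm operators $D\to H'$, and put $B=\Map(M,N\times\Phi)$. Paths are Moore paths and segments are parametrized by arc length, so prolonging a path by a constant segment does not change it.

\begin{defn}
Let $b=(f,\xi):Q\times M\to N\times\Phi$ be a family in $B$. Let $T$ be a separable metrizable $G$-space with a map $t\mapsto(q_t,y_t)$ to $Q\times N$. A {\bf cycle over $T$} consists of an open set $Z\subset T\times D$, continuous maps
$$
\sigma:Z\to H',\qquad u:Z\to M,\qquad A:Z\to\Phi,
$$
and a continuous family of paths $\gamma(z)$ from $b(q_t,u(z))$ to $(y_t,A(z))$, where $z=(t,x)\in Z$. We require:\\
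I) The zero set $S=\sigma^{-1}(0)$ is proper over $T$.\\
II) $A(z)$ is a symbol of $\sigma$ at each $z\in S$.\\
Two cycles are identified if they have the same zero set and agree near it. A family in the space $\cZ=\cZ(M,N)$ is a family $b$ together with a cycle over $Q\times N$.
\end{defn}

A cycle is {\bf flat of level $n$} if it has a representative in which $Z$, $u$, $A$ and $\gamma$ are invariant under translation by $V_n^\perp$, the operators $A(z)$ are injective on $V_n^\perp$, and
$$
\sigma(z+w)=\sigma(z)+A(z)w\qquad\text{for }w\in V_n^\perp.
$$
Condition II is then automatic. A cycle is {\bf flat} if locally over $T$ it is flat of some level. Maps which are affine along a subspace of finite codimension were used in degree theory by Shnirelman \cite{Sh}. A cycle over $Q\times N$ is {\bf smooth} if $\sigma$ and $u$ are smooth in $(y,x)$ and $A=\partial_x\sigma$. This defines subspaces $\cZ^{\rm fl}$ and $\cZ^{\rm sm}$ of $\cZ$.

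\begin{defn}
Let $M\subset D$ and $N\subset H'$, and let $F:M\to N$ be a proper Fredholm map. Its {\bf transfer} is the smooth cycle with
$$
b=(F,dF),\qquad\sigma(y,x)=F(x)-y,\qquad u(y,x)=x,\qquad A(y,x)=dF(x),
$$
defined near the graph of $F$, where $\gamma$ is given by the segment from $F(x)$ to $y$.
\end{defn}

\begin{prop}\label{approx}
The inclusions of $\cZ^{\rm fl}$ and $\cZ^{\rm sm}$ in $\cZ$ are weak equivalences.
\end{prop}

\begin{proof}
Let $Q$ be a disc and $T=Q\times N$. Consider first a family which is flat over $\partial Q$. For $z=(t,x)$ write $P_\lambda z=(t,P_\lambda x)$. On the open set of pairs $(z,\lambda)$ with $\lambda\in[0,\infty]$ and $P_\lambda z\in Z$, define
$$
\sigma_\lambda(z)=\sigma(P_\lambda z)+A(P_\lambda z)(x-P_\lambda x),
$$
and compose $u$, $A$ and $\gamma$ with $P_\lambda$. We regard this as a map with parameter space $T\times[0,\infty]$.

We claim that $A_0=A(z_0)$ is a symbol at $(z_0,\infty)$ for $z_0\in S$. Choose a neighbourhood of $z_0$ on which \eqref{symbol} holds and $\|A-A_0\|\le\delta$, where $\varepsilon+2\delta<c(A_0)$. For $(z,\lambda)$ near $(z_0,\infty)$, the point $P_\lambda z$ lies in it. Let $t_i\to t$ and $\lambda_i\to\lambda$, and let $w_i=x_i-x$ be weakly null. If $\lambda<\infty$, then $P_{\lambda_i}x_i\to P_\lambda x$ in norm, and the expression to be estimated is $(A(t,P_\lambda x)-A_0)w_i+o(1)$. If $\lambda=\infty$, put $x_i'=P_{\lambda_i}x_i$. The expression is then
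$$
\big[\sigma(t_i,x_i')-\sigma(t,x)-A_0(x_i'-x)\big]+\big(A(t_i,x_i')-A_0\big)(x_i-x_i').
$$
Here $x_i'\to x$ weakly, and both $|x_i'-x|$ and $|x_i-x_i'|$ are at most $|w_i|+o(1)$. So \eqref{symbol} holds with $\varepsilon+\delta$, which proves the claim.

Restrict to a neighbourhood of $S\times\{\infty\}$ on which $A\circ P_\lambda$ is a symbol. Over $\partial Q$ the new data agree with the old ones near $S\times\{\infty\}$, by flatness. We shrink the domain so that they agree everywhere over $\partial Q$. By Lemma \ref{locprop} the zero set is locally proper over $T\times[0,\infty]$. By Lemma \ref{proper}(b), after shrinking again, we have a cycle over the region $\lambda\ge\lambda(t)$, for a large function $\lambda(t)$. Over $\partial Q$ no zeros have been lost, since the remaining ones form an open and closed subset of each interval $\{z\}\times[\lambda(t),\infty]$, $z\in S$.

Letting $\lambda$ decrease from $\infty$ to $\lambda(t)$ is therefore a homotopy relative to $\partial Q$. Its end is flat. Indeed, locally over $T$ we can choose $n\ge\lambda(t)$ such that the symbols along the zero set are injective on $V_n^\perp$. Where this injectivity holds, zeros depend continuously on their projections to $T\times V_n$, so our zero set is cut out by a translation invariant open set.

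Now consider a family which is smooth over $\partial Q$, and hence without loss of generality over a collar. Choose smooth maps $\tilde\sigma(\lambda,z)$ and $\tilde A(\lambda,z)$ within $1/\lambda$ of $\sigma(z)$ and $A(z)$. Use them in place of $\sigma$ and $A$ in the formula for $\sigma_\lambda$, and call the result $\tilde\sigma_\lambda$. Consider $(1-r)\sigma+r\tilde\sigma_\lambda$ for $r\in[0,1]$, with $u$, $A$ and $\gamma$ unchanged. The estimate above holds with $\varepsilon+2\delta$, so again we get a cycle over a region $\lambda\ge\lambda(t)$, equal to the given one for $r=0$. Put $\lambda=\lambda(t)$, and let $r$ increase from $0$ to a function on $Q$ which is $0$ near $\partial Q$ and $1$ outside the collar. This makes $\sigma$ smooth. Next move $u$ linearly to a close smooth map, prolonging $\gamma$ at its beginning.

Finally move $A$ linearly to $\partial_x\sigma$, prolonging $\gamma$ at its end. To see that this is allowed, test \eqref{symbol} on $x_i=x+aw_i$, with $w_i$ weakly null unit vectors and $a$ small. This gives $\limsup|(\partial_x\sigma-A)w_i|\le\varepsilon$ at a point of $S$. So $A_s=(1-s)A+s\,\partial_x\sigma$ satisfies $c(A_s)\ge c(A)-s\varepsilon>(1-s)\varepsilon$. It follows that $A_s$ is a symbol, and it is Fredholm by the continuity of the index. None of these steps changes the family over $\partial Q$.
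\end{proof}

We recall the usual model of the parametrized Thom spectrum (see \cite{CJ,MS} for parametrized spectra). Given $b$, let $X^n$ be the space of triples $(q,m,\gamma)$, where $\gamma$ is a path from $b(q,m)$ to a point $(y,A)$ with $A$ injective on $V_n^\perp$. The map $(q,y):X^n\to Q\times N$ is a fibration. The fibres of $\bigcup_nX^n$ are the homotopy fibres of $f$, up to homotopy. On $X^n$ we have the vector bundle $\nu_n=(AV_n^\perp)^\perp$, which represents $V_n-\xi$. Let $\Pi_n$ be the orthogonal projection to $\nu_n$. The isomorphisms
$$
\nu_n\oplus(V_{n+1}\ominus V_n)\to\nu_{n+1},\qquad(e,w)\mapsto e+\Pi_{n+1}Aw,
$$
make the fibrewise Thom spaces $\Th(\nu_n)$ into a $G$-prespectrum over $Q\times N$, indexed on the complete universe $\bigcup V_n$. This is $M_f^{-\xi}$. Spectra of sections are meant in the derived sense.

\begin{prop}\label{thom}
The map $\cZ^{\rm fl}\to B$ is a Kan fibration. The space of lifts of a family $b$ is naturally weakly equivalent to $\big(\Omega^\infty\Gamma(Q\times N;M_f^{-\xi})\big)^G$.
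\end{prop}

\begin{proof}
Write $\mathcal C(T)$ for the space of flat cycles over $T$. By prolonging $\gamma$, a flat cycle can be carried along any homotopy of $b$ or of the map $T\to Q\times N$. This proves the first statement. It also shows that $\mathcal C$ takes homotopy equivalences to weak equivalences, and inclusions of subcomplexes to Kan fibrations.

By fact (2), $Q\times N$ is homotopy equivalent to a countable locally finite $G$-CW complex, namely a telescope of compact submanifolds of the $N\cap V_n$, multiplied by $Q$. Exhaust it by finite subcomplexes $T_j$. Cycles glue along locally finite closed covers, so $\mathcal C(Q\times N)\simeq\operatorname{holim}_j\mathcal C(T_j)$. The derived space of sections is the corresponding homotopy limit as well. Thus it is enough to give a natural equivalence for compact $T$.

In this case $\mathcal C(T)$ is the union of the spaces of cycles of level $n$. Such a cycle is determined by its restriction to $Z_0=Z\cap(T\times V_n)$. It is the same as the germ, along the zero set of $\Pi_n\sigma$, of a map $Z_0\to X^n$ over $Q\times N$ and a map $\sigma:Z_0\to H'$, where this zero set is required to be compact.

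Call a pair of such maps (not a germ) complete if $|\Pi_n\sigma|$ is a proper function on $Z_0$. Passing from complete pairs to germs is a weak equivalence. For we can multiply $\sigma$ by a function with values in $[1,\infty]$ which is $1$ near the zero set and $\infty$ outside a compact neighbourhood of it, and discard the points where it is $\infty$. The reciprocals of such functions form a convex set, and interpolating a reciprocal linearly with $1$ keeps complete pairs complete.

On the other hand, replacing $\sigma$ by $\Pi_n\sigma$ is a homotopy equivalence from complete pairs to fibrewise based maps $T\times S^{V_n}\to\Th(\nu_n)$, by a linear homotopy. Both maps commute with the passage from $n$ to $n+1$. The colimit over $n$ of the spaces of these fibrewise maps is $\big(\Omega^\infty\Gamma(T;M_f^{-\xi})\big)^G$.
\end{proof}

Thus $\cZ$ is the space of triples in Theorem \ref{main}, and {\bf it remains to prove that the transfer $\Prop(M,N)\to\cZ(M,N)$ is a weak equivalence.}

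The Thom spectrum depends only on the homotopy types involved and on the virtual bundle, and not on the complete universe used to index it \cite{LMS}. Together with fact (4), Propositions \ref{approx} and \ref{thom} therefore give the following.

\begin{cor}\label{stable}
The space $\cZ(M,N)$ is unchanged up to weak equivalence if $M$ or $N$ is multiplied by a representation. For a finite or infinite dimensional representation $V$, replacing $\sigma$ by $\sigma\times\id_V$ and all operators $A$ by $A\oplus1$ is a weak equivalence to the space of cycles formed with $D\oplus V$ and $H'\oplus V$.
\end{cor}

\section{The Space of Proper Fredholm Maps}

\subsection{Localization at a zero set}

~

We change notation and write the target as $N\times E$, with $N\subset H$ open. The source is $M=M_0\times H\subset D$, and $H'=H\oplus E$. For a map $F=(g,\varphi)$ to $N\times E$ we call $S=\varphi^{-1}(0)$ its {\bf zero set}. We introduce two spaces.

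A family in $\cK$ is a smooth family of Fredholm maps $Q\times M\to N\times E$ for which $g:S\to N$ is proper.

A family in $\cG$ consists of a germ and a label. The germ is that of a smooth family of Fredholm maps $F=(g,\varphi)$ along its zero set $S$, where $S$ is closed in $Q\times M$ and $g:S\to N$ is proper. A {\bf label} is a family $b$ in $B$ together with the germ along $S$ of a continuous family of paths $\gamma(x)$ from $b(x)$ to $(g(x),dF(x))$.

There is a map $\cK\to\cG$, given by $b=(g,dF)$ and constant paths. There is also a map $\tau:\cG\to\cZ^{\rm sm}(M,N)$, given by
$$
\sigma(y,x)=F(x)-(y,0),\qquad u(y,x)=x,
$$
where $\gamma(x)$ is prolonged by the segment from $g(x)$ to $y$. Under the equivalence $\cZ(M,N\times E)\simeq\cZ(M,N)$, which restricts cycles to $N\times0$, the transfer is homotopic to the composition
$$
\Prop(M,N\times E)\longrightarrow\cK\longrightarrow\cG\overset{\tau}{\longrightarrow}\cZ^{\rm sm}\subset\cZ.
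$$
For a contractible target and trivial $G$, the next proposition corresponds to the extension theorems of \cite{ET} and \cite{AR1}.

\begin{prop}\label{germs}
The maps $\Prop(M,N\times E)\to\cK\to\cG$ are weak equivalences.
\end{prop}

\begin{proof}
Consider a family in $\cK$. By Lemmas \ref{locprop} and \ref{proper}(c) there is a smooth $\lambda\ge1$ such that $(g,\lambda\varphi)$ is proper. Multiplying $\varphi$ by a positive function changes the differential by an invertible factor and a term of rank one. So $(g,(1-s+s\lambda)\varphi)$ is a homotopy in $\cK$. It stays proper over any subpolyhedron over which the family was proper, because the factor is at least $1$. This proves the first statement.

For the second, let $Q$ be a disc, and consider a family in $\cG$ with a lift to $\cK$ over $\partial Q$. We may assume that the lift is given over a collar. Then $F$ is defined on an open neighbourhood $W$ of $C=S\cup(\partial Q\times M)$, and its zero set there is $S$. Using a cutoff function we slide $b=(f,\xi)$ along the paths $\gamma$. After this, $b=(g,dF)$ near $C$ and the paths are constant.

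We first extend $\varphi$ continuously without new zeros. Let $\chi$ be a cutoff function which is $1$ near $C$ and has support in $W$. Let $e_\lambda$ be a path of $G$-fixed unit vectors in $E$ which tends weakly to $0$. For a large function $\lambda$ we have $e_\lambda\ne-\varphi/|\varphi|$ on the closure of $\{0<\chi<1\}$. So $\varphi'=\chi\varphi+(1-\chi)e_\lambda$ has zero set $S$, and $F'=(f,\varphi')$ agrees with $F$ near $C$.

Choose close smooth approximations $\tilde F$ of $F'$ and $\tilde\xi$ of $\xi$. For a new large function $\lambda=\lambda(x)$ put
$$
F''(x)=\tilde F(P_\lambda x)+\tilde\xi(P_\lambda x)(x-P_\lambda x).
$$
Since $x\mapsto P_{\lambda(x)}x$ has differential of finite rank, $dF''(x)$ equals $\tilde\xi(P_\lambda x)$ modulo finite rank. Hence we can make $F''$ as close to $F'$ as we like, and $dF''$ as close to $\xi$ as we like modulo compact operators.

Let $F^*=\chi'F+(1-\chi')F''$, where $\chi'$ is smooth, equal to $1$ near $C$, and supported in the interior of the set where $F'=F$ and $\xi=dF$. If the approximations are close enough, then $F^*=(g^*,\varphi^*)$ has zero set $S$, and the segment from $b$ to $(g^*,dF^*)$ lies in $N\times\Phi$. This segment is constant near $C$. So it is a homotopy, relative to $\partial Q$, from our family to the image of the family $F^*$ in $\cK$.
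\end{proof}

\subsection{From cycles to maps}

~

We construct an inverse of $\tau$, at the cost of enlarging source and target. Put
$$
K=H\oplus D\oplus\R,\qquad M^+=M\times K,\qquad E^+=H'\oplus D\oplus\R\cong E\oplus K.
$$
Points of $M^+$ are written $(m,y,x,r)$. A superscript $+$ on $\cG$, $\cZ$ or $\tau$ refers to $M^+$ and $E^+$. For $A\in\Phi$ define a Fredholm operator $D\oplus K\to H\oplus E^+$ by
$$
A^+(m,y,x,r)=(y;\,Ax,\,m,\,r).
$$
Applying this to the operator component we obtain $\gamma^+$ from $\gamma$, and $b^+$ from $b$, where $b^+$ depends only on $m$. For a smooth cycle put
$$
\sigma^+(y';m,y,x,r)=(y;\,\sigma(y',x),\,m,\,r),\qquad u^+=(u(y',x),0),
$$
where $y'$ denotes the point of the base $N$. By Corollary \ref{stable} and Proposition \ref{approx} this defines a weak equivalence $\Sigma:\cZ^{\rm sm}\to(\cZ^{\rm sm})^+$.

Fix a smooth function $\kappa$ on $N$ which tends to $\infty$ at the frontier of $N$ in $H$. To a smooth cycle we assign the germ
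\begin{equation}\label{rho}
F^+(m,y,x,r)=\big(y;\ \sigma(y,x),\ m-u(y,x),\ r-\kappa(y)\big)\in N\times E^+.
\end{equation}
Its zero set is homeomorphic to $S$ over $N$, so it is proper over $N$. It is closed in $M^+$ by the choice of $\kappa$. With the variables in the order $y,x,m,r$, the differential is triangular with diagonal $A(y,x)^+$. So the segment from $A^+$ to $dF^+$ consists of Fredholm operators. As label we take $b^+$ and the following path: the image under $b^+$ of the segment from $m$ to $u(y,x)$, then $\gamma^+(y,x)$, then the segment from $A^+$ to $dF^+$. This defines a map
$$
\rho:\cZ^{\rm sm}\to\cG^+.
$$

\begin{lem}\label{section}
The composition $\tau^+\rho$ is homotopic to $\Sigma$, and hence is a weak equivalence.
\end{lem}

\begin{proof}
For $s\in[0,1]$ put $\hat y=y'+s(y-sy')$ and $\hat u=u(\hat y,x)$. Define
\begin{align*}
\sigma_s(y';m,y,x,r)&=\big(y-sy';\ \sigma(\hat y,x),\ m-s\hat u,\ r-s\kappa(\hat y)\big),\\
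u_s(y';m,y,x,r)&=\big(\hat u+s(m-s\hat u),\ sy,\ sx,\ sr\big).
\end{align*}
On the zero set we have $\hat y=y'$, so the zero set is $S\times[0,1]$. Near it $\hat y\in N$ and $u_s\in M^+$. The differential $A_s$ in $(y,x,m,r)$ is triangular with diagonal $A(\hat y,x)^+$. As path we take the image under $b^+$ of the segment from $\hat u+s(m-s\hat u)$ to $\hat u$, then $\gamma^+(\hat y,x)$, then the segment to $(\hat y,A_s)$, and then the segment to $(y',A_s)$. For $s=1$ this is $\tau^+\rho$. For $s=0$ all three segments are constant and we get $\Sigma$.
\end{proof}

\subsection{Removing the extra factor}

~

Write a germ on $M^+=M\times K$ as $(g,\varphi_1,\varphi_2)$, with values in $N\times E\times K$. We call it {\bf split} if its zero set projects homeomorphically onto a closed subset $S'$ of $Q\times M$, and the derivative $\partial_K\varphi_2$ is invertible along the zero set. We need the following proposition. Its proof is the technical part of the paper and is given at the end of this subsection.

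\begin{prop}\label{split}
Every family in $\cG^+$ is homotopic to a family whose germ is split.
\end{prop}

\begin{cor}\label{onto}
Every family in $\cG^+$ is homotopic to a family in the image of $\rho\tau$.
\end{cor}

\begin{proof}
We may assume that the germ is split. By the implicit function theorem, the projection $\{\varphi_2=0\}\to Q\times M$ is a local homeomorphism near the zero set. A section of a local homeomorphism over a closed subset of a metrizable space extends to a neighbourhood. So near the zero set, $\{\varphi_2=0\}$ is the graph of a smooth map $a$ defined near $S'$. Let $F'(m)=(g,\varphi_1)(m,a(m))$. This is a Fredholm germ on $M$ with zero set $S'$, proper over $N$. We call it the reduction of the split germ.

A split germ can be deformed to $F'\times\id_K$. First cut off $a$ away from $S'$, and compose with the shears $(m,k)\mapsto(m,k+sa(m))$. This makes $a=0$. Then use
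$$
\big(g(m,sk),\ \varphi_1(m,sk),\ s^{-1}\varphi_2(m,sk)\big),
$$
which at $s=0$ is $(F'(m),\partial_K\varphi_2(m,0)k)$. Finally contract $\partial_K\varphi_2(m,0)$ to the identity by fact (3). In the last two steps the zero set is $S'\times0$, and the differential along it is triangular with diagonal entries $dF'$ and an invertible operator.

During this deformation the zero set moves by an ambient isotopy. Hence a label can be carried along in either direction: move it by the isotopy and prolong $\gamma$ by the track of $(g,dF)$.

Now write $F'=(g',\varphi')$. By \eqref{rho}, the germ which $\rho\tau$ assigns to $F'$ is
$$
(m,y,x,r)\mapsto\big(y;\ g'(x)-y,\ \varphi'(x),\ m-x,\ r-\kappa(y)\big).
$$
It is split, with $\varphi_1=\varphi'(x)$, and its reduction is again $F'$. So our family is homotopic to this germ with some label.

It remains to see that the label comes from a label of $F'$, up to homotopy. Since $N\times\Phi$ is a $G$-ANR, the space of labels of $F'$ is equivalent to the homotopy fibre of the restriction map
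$$
\Map(Q\times M,N\times\Phi)\to\Map(S',N\times\Phi)
$$
over $(g',dF')$. The same holds for the new germ, whose zero set is a graph over $S'$. On these homotopy fibres $\rho\tau$ sends $(b,\gamma)$ to $(b^+,\gamma^+)$, with $\gamma^+$ prolonged by a segment which does not depend on the label. This is a weak equivalence, because $M^+\to M$ and $A\mapsto A^+$ are $G$-homotopy equivalences.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{section} and Corollary \ref{onto}, $\rho$ and $\tau^+$ are bijective on homotopy classes of families over every $Q$. So $\tau^+$ is bijective on $\pi_0$. It is injective on all homotopy groups, because a based sphere which is freely null homotopic is trivial. It is surjective on homotopy groups at base points in the image of $\rho$, by Lemma \ref{section}, and this image meets every component. Thus $\tau^+$ is a weak equivalence.

Since $M=M_0\times H$, there are linear isometries identifying $M$ with $M^+$ and $E$ with $E^+$. Hence $\tau$ is a weak equivalence too. The theorem now follows from Propositions \ref{approx}, \ref{thom} and \ref{germs}.
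\end{proof}

{\bf The proof of Proposition \ref{split}}

By Proposition \ref{germs} we may start with a globally defined family $F=(g,\varphi)$ with zero set $S$. Identify its source with $W=M_0\times H$ by a linear isometry $H\oplus K\cong H$. We write $w=(m,h)$ for its points and $D^+$ for the ambient space, and we treat the parameter in $Q$ as a part of $m$. The first three steps are homotopies of globally defined maps. Rotations whose parameter depends on the point, as used below, are familiar from the proof of the stability theorem of Anderson and Schori \cite{AnS}.

\medskip
\noindent{\bf Step 1.} {\it We can arrange that $\partial_h\varphi$ is semi-Fredholm everywhere.}

The operator $d\varphi(w)$ has closed range of finite codimension, so its adjoint is semi-Fredholm. Apply fact (6) to $E^+$, and let $\beta_\mu$ be the restriction of $L_\mu^{-1}$ to the second summand. Its range lies in $V_n^\perp$ for $\mu\ge n$. For a large function $\mu$, the operator $J(w)=d\varphi(w)^*\beta_{\mu(w)}$ is thus injective with closed range. Moreover $d\varphi(w)$ is bounded below on the range of $J(w)$, because $\beta_\mu^*\,d\varphi\,J=J^*J$ is invertible. By fact (5), applied to the isometric part of $J$, there is a smooth homotopy $U_s:W\to O(D^+)$ such that $U_0=1$ and $d\varphi(w)U_1(w)$ is bounded below on $0\oplus H$.

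We realize $U_s$, modulo compact operators and a small error, as the differential of a proper homotopy of $W$. For $v\in W$ and $\lambda<\infty$ define $U_{s,\lambda}(v)$ by the linear differential equation
$$
\partial_sU_{s,\lambda}=(1-P_{\lambda+1})\,(\partial_sU_s)U_s^{-1}\,(1-P_{\lambda+1})\,U_{s,\lambda},\qquad U_{0,\lambda}=1.
$$
The coefficient is skew adjoint and vanishes on the range of $P_\lambda$. So $U_{s,\lambda}$ is orthogonal and is the identity on that range. It agrees with $U_s$ modulo compact operators, since both solve the same equation in the Calkin algebra. For a large function $\lambda=\lambda(w)$ put
$$
\psi_s(w)=U_{s,\lambda}(P_\lambda w)\,w.
$$
Then $\psi_0=\id$, and $d\psi_s(w)$ equals $U_s(P_\lambda w)$ modulo compact operators. For $z=\psi_s(w)$ we have
\begin{equation}\label{control}
P_\lambda z=P_\lambda w,\qquad|z-P_\lambda z|=|w-P_\lambda w|,\qquad|z-w|\le2|z-P_\lambda z|.
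\end{equation}
Let $d(w)$ be the minimum of $1$ and the distance to $D^+\setminus W$. We take $\lambda$ so large that $|w-P_\lambda w|\le d(w)/4$. Then $z\in W$, and both $d(w)$ and $d(P_\lambda w)$ are at least $d(z)/2$.

The map $\psi:[0,1]\times W\to W$ is proper. Indeed, let $z_i=\psi_{s_i}(w_i)\to z\in W$. We may assume that $s_i$ converges and that $\lambda_i=\lambda(w_i)$ converges in $[0,\infty]$. If the limit is $\infty$, then $w_i\to z$ by \eqref{control}. Otherwise $v_i=P_{\lambda_i}z_i$ converges in $W$, and so does $w_i=U_{s_i,\lambda_i}(v_i)^{-1}z_i$.

Thus $F\psi_s$ is a homotopy of Fredholm maps whose zero set is proper over $N$. Modulo compact operators, $\partial_h(\varphi\psi_1)(w)$ is the restriction of $d\varphi(\psi_1w)U_1(P_\lambda w)$ to $0\oplus H$. If $\lambda$ is large, then $\psi_1w$ and $P_\lambda w$ are close to $w$, and so this operator is semi-Fredholm.

\medskip
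The next two steps move $F$ by isotopies of $W$ which commute with the projection to $M_0$. These preserve the conclusion of Step 1.

\medskip
\noindent{\bf Step 2.} {\it After writing $H=H\oplus H$ and $W=M_1\times H$ with $M_1=M_0\times H$, we can arrange that $S\to M_1$ is proper.}

By Step 1 and Lemma \ref{locprop}, $S\to M_0$ is locally proper. It is proper on the closed subset $S\cap\{h=0\}$. Apply Lemma \ref{proper}(c) to the map $(m,|h|)$ on $S$. We get a smooth function $\mu\ge1$ on $W$ such that $(m,\lambda|h|)$ is proper on $S$ whenever $\lambda\ge\mu$. Take
$$
\lambda(m,h)=\mu(m,0)+1+\int_0^1\big(\partial_h\mu(m,rh)h\big)^2\,dr.
$$
Then $\lambda\ge\mu$ by the Cauchy--Schwarz inequality. Along a ray $h=a\omega$, with $|\omega|=1$, the integral is $a\int_0^a(\partial_h\mu(m,r\omega)\omega)^2dr$, which is nondecreasing in $a$. Hence $(m,h)\mapsto(m,(1-s+s\lambda)h)$ is an isotopy of diffeomorphisms. After moving $F$ by it, $(m,|h|)$ is proper on $S$.

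It follows that, locally in $(m,|h|)$, there is an $n$ with $|h-P_nh|\le1$ on $S$. So for a large function $\mu=\mu(m,|h|^2)$, the second component of $L_\mu h=(h_1,h_2)$ satisfies $|h_2|\le1$ on $S$. The maps $(m,h)\mapsto(m,L_{s\mu}h)$ are diffeomorphisms, because they preserve $m$ and $|h|$. We identify $H$ with $H\oplus H$ by $L_0$ and move $F$ by this isotopy. On the new zero set $|h|\le|h_1|+1$, so its projection to $M_1$ is proper.

\medskip
\noindent{\bf Step 3.} {\it After splitting the last factor again, so that $W=M_2\times H$, we can arrange that $S\to M_2$ is a closed embedding, and that along $S$ the derivative of $\varphi$ in the last factor is injective with closed range.}

Now let $(m,h)$ denote a point of $M_1\times H$. We claim that each $m\in M_1$ has a neighbourhood over which, for some $n$, no two distinct points of a fibre of $S$ differ by a vector in $V_n^\perp$, and $\partial_h\varphi$ is injective on $V_n^\perp$ along $S$.

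If not, there are $m_i\to m$ and $(m_i,h_i)\in S$ together with unit vectors $e_i\in V_i^\perp$, such that either $e_i$ is proportional to $h_i'-h_i$ for another point $(m_i,h_i')\in S$, or $\partial_h\varphi(m_i,h_i)e_i=0$. By Step 2 we may assume that $h_i\to h$. In the first case we may also assume that $h_i'$ converges, and its limit is $h$ because $h_i'-h_i\in V_i^\perp$. In both cases $\partial_h\varphi(m,h)e_i\to0$, using the mean value inequality in the first. As $e_i$ is weakly null, this contradicts Step 1.

Since $L_\mu^{-1}(0\oplus H)\subset V_n^\perp$ for $\mu\ge n$, it is now enough to move $F$ by the isotopy $(m,h)\mapsto(m,L_{s\mu(m)}h)$, for a large function $\mu$ on $M_1$. The new zero set is proper and injective over $M_2$.

\medskip
\noindent{\bf Step 4.} Split the last factor once more and call its second half $K$. By fact (5), near $S$ there is a homotopy $U_s\in GL(E\oplus K)$ with $U_0=1$, such that $U_1^{-1}\partial_K\varphi$ is the inclusion of $K$. Multiplying $\varphi$ by $U_s^{-1}$ does not change the zero set. Along the zero set it changes the differential only by an invertible factor, and we carry the label along by prolonging $\gamma$. The resulting germ is split with respect to the last decomposition of $H$. This decomposition differs from the one we started with by an equivariant orthogonal map, which is joined to the identity by fact (3). This completes the proof.\qed

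\section{Relation to the Pontryagin--Thom Collapse}

A section of $M_f^{-\xi}$ gives, by collapsing the base, a stable map $N_+\to M^{-\xi}$. So the transfer of $F$ induces a map from the cohomology of $M^{-dF}$ to that of $N$ in every equivariant cohomology theory. If $dF$ is oriented in that theory, the Thom isomorphism turns it into a Gysin map. The next proposition shows that this is the classical construction whenever the latter is available. It applies, for instance, to closed embeddings of finite codimension, for which the Gysin map of \cite{KT} is also the classical one.

\begin{prop}\label{collapse}
Let $F:M\to N$ be a proper Fredholm map. Suppose that $e=(F,j):M\to N\times V$ is an embedding, where $V$ is a finite dimensional representation, and let $\nu$ be its normal bundle. Then the transfer of $F$ is represented by the Pontryagin--Thom collapse of $N\times S^V$ to the Thom space of $\nu$, formed fibrewise over $N$.
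\end{prop}

\begin{proof}
Multiply the cycle $F(x)-y$ by $\id_V$, as in Corollary \ref{stable}, and shear it to
$$
\sigma(y;v,x)=\big(F(x)-y,\ v-j(x)\big).
$$
Up to the sign of the first component, this is $(y,v)-e(x)$. Near the zero set write $(y,v)=e(r)+\zeta$, with $r=r(y,v)\in M$ and $\zeta$ normal to $e(M)$ at $e(r)$. Deform $(y,v)-e(x)$ through
$$
\zeta-s^{-1}\big(e(r+s(x-r))-e(r)\big)
$$
to $\zeta-de(r)(x-r)$. The second term is nearly tangent, so the zero set stays $\{\zeta=0,\ x=r\}$. Now move $u$ from $x$ to $r$ and translate $x$ by $r$. The result is a flat cycle, which is affine in $x$ and has $V$ as its finite dimensional part. Its cokernel bundle is $r^*\nu$, and its section of this bundle is $\zeta$. Under Proposition \ref{thom} this is the collapse map.
\end{proof}

\section{Equivariant Maps}

For nontrivial $G$ there are in general no invariant regular values, so the Pontryagin construction is not available even when the target is $H$. Theorem \ref{main} shows that the classification is nevertheless the expected one.

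\begin{cor}
Let $\alpha\in RO(G)$. The equivariant proper Fredholm maps $H\to H$ of index $\alpha$ are classified, up to equivariant proper Fredholm homotopy, by the orbits of $KO_G^{-1}(pt)$ on the equivariant stable stem $\pi^G_\alpha(\mathbb S)$. The action is by composition with orthogonal self-maps of representation spheres. In particular, the classes of index $0$ form the quotient of the Burnside ring of $G$ by the group of units represented by linear maps.
\end{cor}

\begin{proof}
Since $H$ is $G$-contractible, $B\simeq\Phi^G$. By fact (4) its components are indexed by $RO(G)$, and each has fundamental group $KO_G^{-1}(pt)$. Over $\alpha$ the spectrum of sections is $\mathbb S^{-\alpha}$. A loop acts on it by the monodromy of the corresponding virtual bundle on the circle.
\end{proof}

\section{Degree and Normal Invariants}

In this section $G$ is trivial. Let $F:M\to N$ be a proper oriented Fredholm map of index $0$, with $N$ connected. The orientation gives a homomorphism to $\Z$ from $\pi_0$ of a fibre of $M_F^{-dF}$. Over a regular value, which exists by \cite{Sm}, the transfer is a finite disjoint union of germs of diffeomorphisms. Each contributes $\pm1$ according to its orientation. So the image of the transfer in $\Z$ is the {\bf degree} of \cite{ET} and \cite{KT}. The transfer contains much more information than this.

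\begin{example}
Let $p$ be an odd prime and let $N$ be a Hilbert manifold model of $B\Z/p$. Consider the proper Fredholm maps $N\to N$ which are homotopic to the identity and have index bundle $0$. The spectrum $N_{\id}^{-0}$ is constant with fibre $\mathbb S$, so the relevant group is the stable cohomotopy $\pi^0(B\Z/p)$. By the Segal conjecture \cite{Ca} it is $\Z\oplus\Z_p$, where the first coordinate is the degree. Loops in $\Map(N,N)$ act trivially, since the homotopy fibres of a homotopy equivalence are contractible. The group $KO^{-1}(B\Z/p)=\Z/2$ acts by sign. Hence these maps are classified by $(\Z\oplus\Z_p)/\pm1$. In each degree there are uncountably many classes.
\end{example}

\begin{proof}[Proof of Theorem \ref{surgery}]
(1) For $M=N=H$ we have $B\simeq\Phi\simeq\Z\times BO$. By Theorem \ref{main}, $\Prop(H,H)$ is the total space of the fibration over $\Phi$ whose fibre at $\xi$ is $\Omega^\infty\mathbb S^{-\xi}$. Over the component of index $n$ this is the stated Borel construction. The part of index $0$ and degree $\pm1$ consists of virtual vector spaces $-\xi$ of dimension $0$ together with an equivalence $\mathbb S\simeq\mathbb S^{-\xi}$. This is $\GO$.

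(2) Let $f:M\to N$ be a homotopy equivalence, and use it to identify virtual bundles on $M$ and on $N$. The homotopy fibres of $f$ are contractible, so $M_f^{-\xi}$ is the stable sphere bundle of $-\xi$. A section is a fibrewise equivalence exactly if $\xi$ has rank $0$ and is orientable and the degree is $\pm1$. By Theorem \ref{main}, the space of maps $F$ as in the statement, together with a homotopy to $f$, is therefore weakly equivalent to $\Map(N,\GO)$. This is natural in $f$. It defines $\eta(F)$, shows that $\eta(F)$ is invariant under proper Fredholm homotopy, and shows that all values occur.

A diffeomorphism has $\eta=0$, by Proposition \ref{collapse} with $V=0$. Conversely, let $\eta(F)=0$, and choose a diffeomorphism homotopic to $F$. Then $F$ and this diffeomorphism lie in the same component of $\Map(N,\GO)$, and so they are properly Fredholm homotopic.

(3) Lift $h$ to an embedding $X'\to X\times\R^k$ with normal bundle $\nu$. The normal invariant of $h$ is the bundle $(h^{-1})^*\nu$ with the fibre homotopy trivialization given by the fibrewise collapse (see \cite{MM}). The product with $\id_H$ has the same normal bundle and the same collapse. So the statement follows from Proposition \ref{collapse}.
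\end{proof}

For $n\ge5$ the kernel of the normal invariant $\Theta_n\to\pi_n(\GO)$ is the group $bP_{n+1}$ \cite{KM,MM}. We obtain the following result.

\begin{cor}
Let $\Sigma^n$ be a homotopy sphere with $n\ge5$, and let $h:\Sigma^n\to S^n$ be a smooth homotopy equivalence. The map $h\times\id_H$ is always homotopic to a diffeomorphism. It is properly Fredholm homotopic to a diffeomorphism if and only if $\Sigma^n$ bounds a parallelizable manifold.
\end{cor}

\end{document}
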